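\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prp}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\NA}[1]{\mathcal{N}_{#1}\mathcal{A}}
\newcommand{\tp}{\mathrm{top}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The word problem and the Witt algebra]{The word problem in the variety generated by the Witt algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the word problem is unsolvable in the variety generated by the Lie algebra $W_1$ of vector fields on the line over a field of characteristic zero. Passing to symbols of differential polynomials, we first describe certain components of ideals of the free algebra of this variety. We then interpret a Minsky machine in one such component, using only one derivation. The same construction gives a variety of Lie algebras with polynomial codimension growth and unsolvable word problem. Finally, we show that among the indecomposable Kac--Moody algebras (in particular, the split simple finite-dimensional Lie algebras), the algebras of Cartan type and the Virasoro algebra, only $\mathfrak{sl}_2$ generates a variety with solvable word problem.
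\end{abstract}

\maketitle

\section{Introduction}

Let $\V$ be a variety of Lie algebras over a field $\F$. An algebra is {\it finitely presented in $\V$} if it is the quotient of a free algebra of $\V$ of finite rank by a finitely generated ideal. The {\it word problem is solvable in $\V$} if every such algebra admits an algorithm that decides whether a given Lie polynomial in its generators is zero. Throughout the paper, $\F$ is a computable field of characteristic zero, for instance $\mathbb{Q}$.

Bokut' \cite{Bokut1972} proved that the word problem is unsolvable in the variety of all Lie algebras, and Kukin \cite{Kukin1978} studied it for solvable Lie algebras. The general problem of determining the varieties in which it is solvable is a main theme of the survey of Kharlampovich and Sapir \cite{KS1995}.

To recall the principal known results, denote by $\NA{c}$ the variety of Lie algebras whose derived algebra is nilpotent of class at most $c$, and by $Z\V$ the variety of algebras whose quotient by the center belongs to $\V$. Kharlampovich proved that the word problem is solvable in every subvariety of $\NA{2}$ and unsolvable in every variety containing $Z\NA{2}$. She also found arbitrarily long chains of subvarieties of $Z\NA{2}$ along which the two cases alternate; see \cite{Kh1987, Kh1988, Kh1990}.

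The basic example of an infinite-dimensional simple Lie algebra with a polynomial identity is the {\it Witt algebra}
\[
W_1=\F[s]\partial,\qquad [f\partial,g\partial]=(fg'-f'g)\partial,\qquad \partial=d/ds.
\]
Let $\W$ be the variety that it generates. Molev \cite{Molev1989} described the multilinear components of the free algebra of $\W$. Recently Dotsenko, Petukhov, Wang and Zhang \cite{DPWZ2026} (and independently Hao and Chen, as reported there) proved that $\W$ is defined by the standard identity of degree five,
\begin{equation}\label{st5}
\sum_{\pi\in S_4}(-1)^{\pi}\,[x_{\pi(1)},[x_{\pi(2)},[x_{\pi(3)},[x_{\pi(4)},x_5]]]]=0 .
\end{equation}
Dotsenko, Mashurov and Sartayev \cite{DMS2026} showed that an algebra finitely presented in $\W$ need not embed into a commutative differential algebra with the bracket $fg'-f'g$.

The variety $\W$ neither contains $\NA{2}$ nor is contained in $Z\NA{2}$. Thus Kharlampovich's theorems do not apply to it, and, as far as we know, its word problem has remained open. We prove that this problem is unsolvable. In fact, a single presentation has unsolvable word problem in all the varieties $\V$ with
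\[
\W\cap\NA{4}\subseteq\V\subseteq Z\W
\]
(Theorem~\ref{main}). The smallest of them has polynomial codimension growth. We know of no earlier example of a variety of Lie algebras of polynomial growth with unsolvable word problem.

Minsky machines are a standard tool in this subject \cite{KS1995}, and the interpretation of linear differential equations in the word problem is due to Sapir and Kharlampovich \cite{SK1989, Kh1990}. Umirbaev \cite{Umirbaev2016} used Minsky machines to prove that membership in finitely generated differential ideals is undecidable when there are at least two derivations. In our construction only one derivation is available. We obtain independent variables by applying it to different factors of a product, that is, by means of the Gel'fand--Dikii transform \cite{GD1975}. Not every polynomial in these variables comes from a Lie element. We show that the missing polynomials form a finitely generated module over the algebra generated by the total derivative, and so finitely many additional relations make up for them.

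We then treat the other classical algebras. An adaptation of the method of Sapir and Kharlampovich applies to every variety that contains an indecomposable Kac--Moody algebra other than $\mathfrak{sl}_2$, or an algebra of Cartan type other than $W_1$. For $\mathfrak{sl}_2$, classical invariant theory provides an algorithm. Together with the theorem on $\W$, this decides the question for all these algebras and for the Virasoro algebra (Corollary~\ref{classification}).

In Section~2, we describe the symbols of elements of the free algebra of $\W$. Section~3 attaches a system of first-order differential operators to a Minsky machine. In Section~4, we interpret this system in $\W$. Section~5 deals with Kac--Moody algebras and algebras of Cartan type, and Section~6 with $\mathfrak{sl}_2$.

\section{The free algebra of $\W$ and its symbols}

Every commutative associative algebra with a derivation is a Lie algebra with respect to $[f,g]=fg'-f'g$. It belongs to $\W$, because a differential polynomial that vanishes under all substitutions from $\F[s]$ is zero.

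Let $F$ be the free algebra of $\W$ on a set $\{z\}\cup Y$, and let $\F\{Y\}$ be the unital algebra of ordinary differential polynomials in $Y$. There is a homomorphism of Lie algebras
\[
\varphi\colon F\to\F\{Y\},\qquad \varphi(z)=1,\qquad \varphi(y)=y\quad(y\in Y).
\]
It transforms $\ad z$ into the derivation of $\F\{Y\}$.

For distinct $y_1,\ldots,y_m\in Y$, $m\geq1$, let $F(y_1,\ldots,y_m)$ be the span of the monomials that contain each $y_i$ once, no other element of $Y$, and any number of letters $z$. If $f\in F(y_1,\ldots,y_m)$, then $\varphi(f)$ is multilinear. The {\it symbol} $\widehat f\in\F[t_1,\ldots,t_m]$ is obtained from $\varphi(f)$ by the Gel'fand--Dikii transform
\[
y_1^{(i_1)}\cdots y_m^{(i_m)}\longmapsto t_1^{i_1}\cdots t_m^{i_m}.
\]
For elements without $z$, these are the symbols used in \cite{Molev1989, DMS2026, DPWZ2026}. The symbol of $[y_1,y_2]$ is $t_2-t_1$, and the symbol of $[z,f]$ is $(t_1+\cdots+t_m)\widehat f$. More generally, let $g\in F(y_1,\ldots,y_k)$ and $f\in F(b,y_{k+1},\ldots,y_m)$, where $b$ is an auxiliary letter. By the Leibniz rule, the result of substituting $g$ for $b$ in $f$ has the symbol
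\begin{equation}\label{composition}
\widehat f(t_1+\cdots+t_k,\,t_{k+1},\ldots,t_m)\;\widehat g(t_1,\ldots,t_k).
\end{equation}

Let $J_m$ be the ideal of $\F[t_1,\ldots,t_m]$ generated by the symbols of the multilinear Lie monomials in $y_1,\ldots,y_m$. It is homogeneous, $J_1=\F[t_1]$, and $J_2=(t_1-t_2)$.

\begin{lemma}\label{symbols}
The map $f\mapsto\widehat f$ is a linear isomorphism of $F(y_1,\ldots,y_m)$ onto $J_m$.
\end{lemma}

\begin{proof}
Since $\ad z$ is a derivation, $F(y_1,\ldots,y_m)$ is spanned by the elements
\[
\ell\bigl((\ad z)^{i_1}y_1,\ldots,(\ad z)^{i_m}y_m\bigr),
\]
where $\ell$ is a multilinear Lie monomial. The symbol of this element is $t_1^{i_1}\cdots t_m^{i_m}\widehat\ell$. Hence the image is $J_m$.

Suppose that $f=f(z,y_1,\ldots,y_m)$ has zero symbol. Then
\[
f(\partial,g_1\partial,\ldots,g_m\partial)=0\qquad\text{for all } g_i\in\F[[s]].
\]
If $h\in\F[[s]]$ and $h(0)\neq0$, then $h\partial=d/d\tilde s$ for the formal coordinate $\tilde s=\int_0^s ds/h$. Therefore $f(h\partial,g_1\partial,\ldots,g_m\partial)=0$ for such $h$ and all $g_i$. For arbitrary $h$, the expression $f((h+\lambda)\partial,g_1\partial,\ldots,g_m\partial)$ is polynomial in $\lambda\in\F$ and vanishes for $\lambda\neq-h(0)$, so it vanishes at $\lambda=0$. Thus $f$ is an identity of $W_1$, that is, $f=0$ in $F$.
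\end{proof}

The next lemma says that $J_m$ is not much smaller than the whole polynomial ring.

\begin{lemma}\label{finite}
Let $m\geq2$ and $\sigma=t_1+\cdots+t_m$. Over the algebraic closure of $\F$, the origin is the only common zero of $J_m$ and $\sigma$. Consequently, $\F[t_1,\ldots,t_m]/J_m$ is a finitely generated $\F[\sigma]$-module.
\end{lemma}

\begin{proof}
Let $c=(c_1,\ldots,c_m)\neq0$ and $c_1+\cdots+c_m=0$. We find, by induction on $m$, a multilinear Lie monomial whose symbol does not vanish at $c$. For $m=2$ we have $c_2-c_1=2c_2\neq0$.

Let $m\geq3$. At least two coordinates of $c$ are nonzero, and not all coordinates are equal. If exactly two are nonzero, choose $i,j$ with $c_i\neq0=c_j$. Otherwise choose any $i,j$ with $c_i\neq c_j$. In both cases there is a nonzero coordinate outside the positions $i,j$. Replacing $c_i,c_j$ by the single coordinate $c_i+c_j$, we obtain a nonzero vector of length $m-1$ with zero sum. By induction, the symbol of some monomial $\ell$ does not vanish there. Substitute $[y_i,y_j]$ into the corresponding position of $\ell$. By \eqref{composition}, the symbol of the resulting monomial does not vanish at $c$.

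By the Nullstellensatz, $J_m+(\sigma)$ has finite codimension. The last assertion now follows from the graded Nakayama lemma.
\end{proof}

\section{Differential operators attached to a Minsky machine}

A {\it Minsky machine} has states $0,1,\ldots,d$ and two counters. A configuration is a triple $(k;n_1,n_2)$ consisting of a state and the values of the counters. The machine halts in state $0$. Every other state $k$ carries exactly one instruction, which refers to one counter $i\in\{1,2\}$ and has one of two forms:
\begin{itemize}
\item[(a)] increase $n_i$ by one and pass to state $k'$;
\item[(b)] if $n_i=0$, pass to state $k'$; otherwise decrease $n_i$ by one and pass to state $k''$.
\end{itemize}
We apply these rules to arbitrary integers $n_1,n_2$. If the initial values are nonnegative, they remain so. We use the following form of Minsky's theorem.

\begin{theorem}[{\cite[Chapter~14]{Minsky1967}}]\label{minsky}
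There is a Minsky machine for which the set
\[
\Omega=\{\,n\geq0\mid\text{the machine started at }(1;n,0)\text{ halts}\,\}
\]
is not recursive.
\end{theorem}

Fix such a machine, and let $V$ be the vector space with basis $e_0,e_1,\ldots,e_{2d}$. Write $\partial_i=\partial/\partial x_i$. A triple $\rho=(i,u,v)$, where $i\in\{1,2\}$ and $u,v\in\F[x_i]\otimes V$, defines the operator
\[
\rho(A)=A\,u+(\partial_iA)\,v,\qquad A\in\F[x_1^{\pm1},x_2^{\pm1}].
\]
In a sum over $\rho$, the letters $i,u,v$ always denote the entries of $\rho$. Let $\Sigma$ be the finite set consisting of the triple $(1,e_0,0)$, the triple
\[
(i,\ e_k-x_ie_{k'},\ 0)
\]
for each instruction (a), and the two triples
\[
(i,\ e_k-e_{k'},\ x_ie_{d+k}),\qquad (i,\ 0,\ x_ie_k-e_{k''})
\]
for each instruction (b). Put
\[
M=\sum_{\rho\in\Sigma}\rho\bigl(\F[x_1,x_2]\bigr),\qquad
\widetilde M=\sum_{\rho\in\Sigma}\rho\bigl(\F[x_1^{\pm1},x_2^{\pm1}]\bigr).
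\]

\begin{prp}\label{system}
For $n\geq0$ the following conditions are equivalent:
\begin{enumerate}
\item $n\in\Omega$;
\item $x_1^ne_1\in M$;
\item $x_1^ne_1\in\widetilde M$.
\end{enumerate}
\end{prp}

\begin{proof}
Represent the configuration $(k;n_1,n_2)$ by $\mu e_k$, where $\mu=x_1^{n_1}x_2^{n_2}$. The values of the four kinds of operators on $\mu$ are
\begin{equation}\label{values}
\begin{gathered}
\mu e_0,\qquad \mu e_k-\mu x_ie_{k'},\\
\mu e_k-\mu e_{k'}+n_i\mu e_{d+k},\qquad n_i(\mu e_k-\mu x_i^{-1}e_{k''}).
\end{gathered}
\end{equation}

(1) $\Rightarrow$ (2): By \eqref{values}, for nonnegative counters the difference of two consecutive configurations lies in $M$, and so does every configuration with state $0$. Summing along the computation gives $x_1^ne_1\in M$.

(2) $\Rightarrow$ (3) holds because $M\subseteq\widetilde M$.

(3) $\Rightarrow$ (1): Define a linear functional $\chi$ on $\F[x_1^{\pm1},x_2^{\pm1}]\otimes V$ as follows. For $0\leq k\leq d$, let $\chi(\mu e_k)=0$ if the machine started at $(k;n_1,n_2)$ halts, and $\chi(\mu e_k)=1$ otherwise. If the instruction of state $k$ has the form (b) and $n_i\neq0$, let
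\[
\chi(\mu e_{d+k})=\frac{\chi(\mu e_{k'})-\chi(\mu e_k)}{n_i}.
\]
Let $\chi$ vanish on all remaining basis elements. Consecutive configurations have the same value of $\chi$. Hence $\chi$ vanishes on all the elements \eqref{values}, and so on $\widetilde M$. Thus (3) gives $\chi(x_1^ne_1)=0$, which means that $n\in\Omega$.
\end{proof}

\section{An algebra in $\W$ with unsolvable word problem}

Let $F$ be the free algebra of $\W$ on $\{z\}\cup Y$, where
\[
Y=\{y_1,y_2,y_3,a_0,a_1,\ldots,a_{2d}\}.
\]
We grade $F$ by $\mathbb{Z}^4$, using the degrees in $y_1,y_2,y_3$ and the total degree in the letters $a_k$. The generator $z$ has degree zero. Let $F_\tp$ be the component of degree $(1,1,1,1)$.

In symbols we attach the variable $t_i$ to $y_i$ and the variable $t_4$ to each $a_k$, and we record the index $k$ by the factor $e_k$. By Lemma~\ref{symbols}, the symbol gives isomorphisms
\[
F_\tp\cong J_4\otimes V,\qquad
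\bigoplus_kF(y_i,a_k)\cong(t_i-t_4)\,\F[t_i,t_4]\otimes V .
\]
Put
\begin{gather*}
P=\F[t_1,t_2,t_3,t_4],\qquad \sigma=t_1+t_2+t_3+t_4,\\
x_i=t_i-1\quad(i=1,2,3),\qquad \varepsilon=t_4-1,\qquad \Pi=x_1^2x_2^2x_3^2 .
\end{gather*}
For $\{i,j,l\}=\{1,2,3\}$ consider the subring
\[
P_i=\F[t_i+t_4,\,t_j,\,t_l]=\F[x_i+\varepsilon,\,x_j,\,x_l].
\]
It contains $\sigma$ and $\Pi/x_i^2$. By Taylor's formula, its image modulo $\varepsilon^2$ consists exactly of the elements
\begin{equation}\label{taylor}
A+\varepsilon\,\partial_iA,\qquad A\in\F[x_1,x_2,x_3].
\end{equation}

Let $\Sigma'$ be the union of $\Sigma$ and the triples $(3,0,e_k)$, $0\leq k\leq2d$. Since $x_i-\varepsilon=t_i-t_4$, for every $\rho=(i,u,v)\in\Sigma'$ there is a unique element $r_\rho\in\bigoplus_kF(y_i,a_k)$ with the symbol
\[
\widehat r_\rho=(x_i^2-\varepsilon^2)(v+\varepsilon u).
\]
Define an $\F[\sigma]$-submodule of $P\otimes V$ by
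\[
U=\varepsilon^2P\otimes V+\sum_{\rho\in\Sigma'}P_i\,\widehat r_\rho .
\]
We first show that membership in $U$ is an instance of the word problem.

\begin{lemma}\label{ideal}
There is a finitely generated graded ideal $I$ of $F$ such that an element $w\in F_\tp$ belongs to $I$ if and only if $\widehat w\in U$.
\end{lemma}

\begin{proof}
Let $I_0$ be the ideal generated by the homogeneous elements
\[
(\ad z-1)^2a_k\quad(0\leq k\leq2d),\qquad r_\rho\quad(\rho\in\Sigma').
\]
The ideal generated by an element $r$ consists of the results of substituting $r$ for $b$ in the Lie polynomials in $z$, $Y$ and $b$ that are linear in $b$. For $r=r_\rho$, the part of this ideal that lies in $F_\tp$ comes from $F(b,y_j,y_l)$. For $r=(\ad z-1)^2a_k$, whose symbol is $\varepsilon^2e_k$, it comes from $F(b,y_1,y_2,y_3)$. By Lemma~\ref{symbols} and \eqref{composition}, the symbols of the elements of $I_0\cap F_\tp$ therefore form the space
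\[
U_0=\varepsilon^2J_4\otimes V+\sum_{\rho\in\Sigma'}J^{(i)}\,\widehat r_\rho ,
\]
where $J^{(i)}\subset P_i$ is the ideal $J_3$ written in the variables $t_i+t_4,t_j,t_l$. In particular, $U_0\subseteq U\cap(J_4\otimes V)$.

The $\F[\sigma]$-module $U/U_0$ is a homomorphic image of
\[
\bigl((P/J_4)\otimes V\bigr)\oplus\bigoplus_{\rho\in\Sigma'}P_i/J^{(i)}.
\]
The sum of the three variables of $P_i$ is $\sigma$. Hence this module is finitely generated, by Lemma~\ref{finite} for $m=4$ and $m=3$. As $\F[\sigma]$ is noetherian, the submodule $\bigl(U\cap(J_4\otimes V)\bigr)/U_0$ is finitely generated as well. Choose finitely many elements of $F_\tp$ whose symbols generate it, and let $I$ be generated by them and by $I_0$.

The ideal generated by $f\in F_\tp$ meets $F_\tp$ in $\F[\ad z]f$, and the symbols of these elements form $\F[\sigma]\widehat f$. So the symbols of the elements of $I\cap F_\tp$ form $U\cap(J_4\otimes V)$. Since the symbol map is injective, the lemma follows.
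\end{proof}

\begin{example}
For $\rho=(3,0,e_k)$ we have $\widehat r_\rho=-(t_3+t_4-2)(t_4-t_3)e_k$. Thus the relation $r_\rho=0$ is
\[
[z,[y_3,a_k]]=2[y_3,a_k].
\]
These relations do not depend on the instructions of the machine. In the next proof they remove the terms free of $\varepsilon$, while the coefficient of $\varepsilon$ produces the operators of Section~3.
\end{example}

\begin{lemma}\label{membership}
Let $\theta(\sigma)$ be a nonzero polynomial in $\sigma$, and let $n\geq0$. Then
\[
\theta(\sigma)\,\varepsilon\,\Pi\,x_1^ne_1\in U
\]
if and only if $n\in\Omega$.
\end{lemma}

\begin{proof}
We compute modulo $\varepsilon^2P\otimes V$, which is contained in $U$. Then $\widehat r_\rho\equiv x_i^2(v+\varepsilon u)$.

Suppose that $n\in\Omega$. By Proposition~\ref{system}, it is enough to check that $\theta(\sigma)\varepsilon\Pi\rho(A)\in U$ for $\rho\in\Sigma$ and $A\in\F[x_1,x_2]$. We have
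\[
\varepsilon\rho(A)\equiv(A+\varepsilon\partial_iA)(v+\varepsilon u)-Av .
\]
Write $Av=\sum_kA_ke_k$ with $A_k\in\F[x_1,x_2]\subset P_3$. Then
\[
\varepsilon\Pi\rho(A)\equiv\frac{\Pi}{x_i^2}\,(A+\varepsilon\partial_iA)\,\widehat r_\rho-\sum_kx_1^2x_2^2A_k\,\widehat r_{(3,0,e_k)} .
\]
By \eqref{taylor}, the right-hand side belongs to $U$, and $U$ is stable under multiplication by $\theta(\sigma)$.

Conversely, suppose that the given element lies in $U$. By \eqref{taylor}, there are $A_\rho\in\F[x_1,x_2,x_3]$ such that
\[
\theta(\sigma)\,\varepsilon\,\Pi\,x_1^ne_1\equiv\sum_{\rho\in\Sigma'}(A_\rho+\varepsilon\partial_iA_\rho)\,x_i^2\,(v+\varepsilon u).
\]
Divide by $\Pi$, and introduce the Laurent polynomials $B_\rho=A_\rho x_i^2/\Pi$. The factor $x_i^2/\Pi$ does not involve $x_i$, so it commutes with $\partial_i$. Since $\sigma=x_1+x_2+x_3+\varepsilon+4$, comparison of the coefficients of $1$ and $\varepsilon$ gives
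\begin{align*}
0&=\sum_{\rho\in\Sigma'}B_\rho v,\\
\theta(x_1+x_2+x_3+4)\,x_1^ne_1&=\sum_{\rho\in\Sigma'}\bigl(B_\rho u+(\partial_iB_\rho)v\bigr).
\end{align*}
None of the vectors $u,v$ depends on $x_3$. Apply $\partial_3$ to the first equality and subtract the result from the second. The triples $(3,0,e_k)$ drop out, and we obtain
\begin{equation}\label{three}
\theta(x_1+x_2+x_3+4)\,x_1^ne_1=\sum_{\rho\in\Sigma}\bigl(B_\rho u+(\partial_iB_\rho-\partial_3B_\rho)v\bigr).
\end{equation}

Deleting the monomials with a negative exponent of $x_3$ commutes with $\partial_1,\partial_2,\partial_3$ and with multiplication by $x_1$ and $x_2$. It does not change the left-hand side of \eqref{three}. We may therefore assume in \eqref{three} that $B_\rho\in\F[x_1^{\pm1},x_2^{\pm1},x_3]$. Choose $c\in\F$ with $\theta(c)\neq0$, and put
\[
C_\rho=B_\rho(x_1,\,x_2,\,c-4-x_1-x_2)\in\F[x_1^{\pm1},x_2^{\pm1}].
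\]
By the chain rule, this substitution turns \eqref{three} into
\[
\theta(c)\,x_1^ne_1=\sum_{\rho\in\Sigma}\rho(C_\rho).
\]
Hence $x_1^ne_1\in\widetilde M$, and $n\in\Omega$ by Proposition~\ref{system}.
\end{proof}

\begin{theorem}\label{main}
There is a finite presentation that defines an algebra with unsolvable word problem in every variety $\V$ such that
\[
\W\cap\NA{4}\subseteq\V\subseteq Z\W .
\]
In particular, the word problem is unsolvable in the variety generated by $W_1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{finite}, $Q=P/(J_4+\varepsilon^2P)$ is a finitely generated $\F[\sigma]$-module. The same lemma shows that $J_4$, $\sigma$ and $\varepsilon$ have no common zero, since $\varepsilon=-1$ at the origin. Hence $Q=\sigma Q$, and by Nakayama's lemma $Q$ is annihilated by a nonzero polynomial $\theta(\sigma)$. In other words, there is $\omega\in J_4$ with
\[
\omega\equiv\theta(\sigma)\pmod{\varepsilon^2}.
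\]
Choose a Lie polynomial $w_0$ that represents the element of $F_\tp$ with the symbol $\omega\varepsilon\Pi e_1$. Let $w_n$ be obtained from $w_0$ by substituting $(\ad z-1)^ny_1$ for $y_1$. The polynomial $w_n$ is computable from $n$, and its symbol is $\omega\varepsilon\Pi x_1^ne_1$. By Lemma~\ref{ideal}, and by Lemma~\ref{membership} applied to $\theta(\sigma)$ and to $\sigma\theta(\sigma)$,
\begin{equation}\label{equiv}
w_n\in I\iff n\in\Omega\iff[z,w_n]\in I .
\end{equation}

Represent the finitely many generators of $I$ by Lie polynomials, and let $L$ be the algebra presented in $\V$ by the generators $\{z\}\cup Y$ and these relators. We claim that $[z,w_n]=0$ in $L$ if and only if $n\in\Omega$.

The quotient of $L$ by its center belongs to $\W$, so it is a homomorphic image of $F/I$. If $n\in\Omega$, then $w_n$ is central in $L$ by \eqref{equiv}, and $[z,w_n]=0$.

For the converse, let $N$ be the ideal of $F$ spanned by the monomials of total degree at least five in $Y$. Every nonzero monomial of $[F,F]$ contains a letter of $Y$, so $F/(I+N)$ belongs to $\W\cap\NA{4}\subseteq\V$. It is therefore a homomorphic image of $L$. If $[z,w_n]=0$ in $L$, then $[z,w_n]\in I+N$. Both ideals are graded and $N\cap F_\tp=0$. Hence $[z,w_n]\in I$, and $n\in\Omega$ by \eqref{equiv}.

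The claim and Theorem~\ref{minsky} complete the proof.
\end{proof}

A variety has {\it polynomial growth} if the dimension of the multilinear component of degree $n$ of its free algebra is bounded by a polynomial in $n$. By Mishchenko's criterion \cite{Mishchenko1986}, a variety of Lie algebras in characteristic zero has polynomial growth if and only if it is contained in some $\NA{c}$ and does not contain $\NA{2}$.

\begin{corollary}\label{polynomial}
The variety $\W\cap\NA{4}$ does not contain $\NA{2}$, has polynomial growth, and has unsolvable word problem.
\end{corollary}

\begin{proof}
It remains to find an algebra in $\NA{2}$ that violates \eqref{st5}. Take the upper triangular $3\times3$ matrices and put
\[
x_1=x_5=E_{11},\qquad x_2=-E_{33},\qquad x_3=E_{12},\qquad x_4=E_{23}.
\]
The alternating sum of the products of four operators $D_1,\ldots,D_4$ equals
\[
[D_1,D_2]\circ[D_3,D_4]-[D_1,D_3]\circ[D_2,D_4]+[D_1,D_4]\circ[D_2,D_3],
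\]
where $A\circ B=AB+BA$. For $D_j=\ad x_j$ this is $-\ad E_{12}\circ\ad E_{23}$, which sends $x_5$ to $-E_{13}\neq0$.
\end{proof}

\begin{remark}
The word problem in $\W\cap\NA{c}$ is solvable for $c\leq2$ by Kharlampovich's theorem, and unsolvable for $c\geq4$ by Theorem~\ref{main}. We do not know the answer for $c=3$.
\end{remark}

\section{Kac--Moody algebras and algebras of Cartan type}

In this section we give a second interpretation of the operators $\rho\in\Sigma$. It follows the idea of Sapir and Kharlampovich \cite{SK1989, KS1995} of using two actions of a polynomial ring that differ by a derivation. What has to be added is that the identities of our algebras do not affect the interpretation.

Let $\mathfrak z$ be the abelian Lie algebra with basis $z_1,z_2,\bar z_1,\bar z_2$. Let $\Phi$ be the free product of $\mathfrak z$ and the absolutely free Lie algebra on the letters $y$, $\bar y$ and
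\[
\mathcal B=\{a_0,\ldots,a_{2d}\}\cup\{b_\rho\mid\rho\in\Sigma\}.
\]
The ring $R=\F[x_1,x_2,\bar x_1,\bar x_2]$ acts on $\Phi$ by $x_j=\ad z_j$ and $\bar x_j=\ad\bar z_j$. By the universal property, $\Phi$ is the semidirect product of $\mathfrak z$ and the free Lie algebra on the free $R$-module with basis $\{y,\bar y\}\cup\mathcal B$. We identify $\sum_kA_ke_k\in\F[x_1,x_2]\otimes V$ with $\sum_kA_ka_k\in\Phi$.

Grade $\Phi$ by the degrees in $y$ and $\bar y$ and the total degree in $\mathcal B$. The component $\Phi_\tp$ of degree $(1,1,1)$ has the basis
\begin{equation}\label{basis}
[Ay,[B\bar y,Ca]],\qquad[B\bar y,[Ay,Ca]],
\end{equation}
where $A,B,C$ are monomials of $R$ and $a\in\mathcal B$. Let $K$ be the graded ideal of $\Phi$ generated by
\begin{gather}
(\bar x_j-x_j)a_k,\qquad(\bar x_j-x_j)b_\rho-\delta_{ij}v,\label{rel1}\\
\bar x_jy,\qquad x_j\bar y,\qquad[y,\bar y],\qquad[y,b_\rho+u],\qquad[\bar y,b_\rho],\label{rel2}
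\end{gather}
for $j=1,2$, $0\leq k\leq2d$ and $\rho=(i,u,v)\in\Sigma$. Put $g_n=[y,[\bar y,x_1^na_1]]$.

\begin{lemma}\label{second}
If $n\in\Omega$, then $g_n\in K$. If $g_n\in K+[\mathfrak z,\Phi_\tp]$, then $n\in\Omega$.
\end{lemma}

\begin{proof}
Let $X$ be the $R$-module with generators $\mathcal B$ and relators \eqref{rel1}. On the free $\F[x_1,x_2]$-module with basis $\mathcal B$, these relators define two $\F[x_1,x_2]$-linear operators $\bar x_j-x_j$ whose squares and products are zero. Hence $X$ coincides with this free module. For $A\in\F[x_1,x_2]$ write $\bar A=A(\bar x_1,\bar x_2)$. By Taylor's formula, in $X$ we have
\begin{equation}\label{bimodule}
\bar A(b_\rho+u)-Ab_\rho=\rho(A).
\end{equation}

This equality also holds in $\Phi/K$. There $\ad y$ commutes with $\bar x_1,\bar x_2$, so it annihilates $\bar A(b_\rho+u)$. Similarly, $\ad\bar y$ annihilates $Ab_\rho$. Since $\ad y$ and $\ad\bar y$ commute, their product annihilates $\rho(A)$. The first assertion now follows from Proposition~\ref{system}.

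Let $\pi\colon X\to(\F[x_1,x_2]\otimes V)/M$ be the linear map such that $\pi(Ab_\rho)=0$ and $\pi(Aa_k)=Ae_k+M$ for $A\in\F[x_1,x_2]$. By \eqref{bimodule}, we also have $\pi(\bar A(b_\rho+u))=0$. Write the elements of $R$ as $A(x,\bar x)$, and let $\tau$ be the linear map on $\Phi_\tp$ that sends both elements \eqref{basis} to
\[
\pi\bigl(A(-x,0)\,B(0,-\bar x)\,C(x,\bar x)\,a\bigr).
\]
If we apply $x_j$ to an element \eqref{basis} by the Leibniz rule, then the argument of $\pi$ is multiplied by $-x_j+0+x_j=0$. For $\bar x_j$ the factor is $0-\bar x_j+\bar x_j=0$. Hence $\tau$ vanishes on $[\mathfrak z,\Phi_\tp]$.

The space $K\cap\Phi_\tp$ is spanned by the brackets of the elements $Dr$, where $D\in R$ and $r$ is one of the relators, with $R$-multiples of letters of the missing degrees. The map $\tau$ annihilates these brackets for the relators \eqref{rel1}, which are zero in $X$. It annihilates them for $\bar x_jy$ and $x_j\bar y$ by its definition. For $[y,\bar y]$ it does so because $[[Ay,B\bar y],Ca]$ is the difference of the two elements \eqref{basis}. For the last two relators, the Leibniz rule gives
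\begin{align*}
\tau\bigl([B\bar y,D[y,b_\rho+u]]\bigr)&=\pi\bigl(B(0,-\bar x)\,D(0,\bar x)\,(b_\rho+u)\bigr)=0,\\
\tau\bigl([Ay,D[\bar y,b_\rho]]\bigr)&=\pi\bigl(A(-x,0)\,D(x,0)\,b_\rho\bigr)=0.
\end{align*}
Thus $g_n\in K+[\mathfrak z,\Phi_\tp]$ implies $\tau(g_n)=0$, that is, $x_1^ne_1\in M$. By Proposition~\ref{system}, $n\in\Omega$.
\end{proof}

For Kac--Moody algebras we use the definition of \cite{Kac1990}, in which both the simple roots and the simple coroots are linearly independent. The Hamiltonian algebra $H_2$ is the quotient of $\F[p,q]$, with the Poisson bracket $\{p,q\}=1$, by the constants.

\begin{theorem}\label{ranktwo}
Suppose that a variety $\V$ contains either $H_2$ or a Kac--Moody algebra whose Cartan matrix is not diagonal. Then the word problem is unsolvable in $\V$.
\end{theorem}

\begin{proof}
Let $\V(\Phi)$ be the verbal ideal of $\Phi$ corresponding to $\V$. It is graded, since it is stable under rescaling the letters. It suffices to prove that
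\begin{equation}\label{verbal}
\V(\Phi)\cap\Phi_\tp\subseteq[\mathfrak z,\Phi_\tp].
\end{equation}
Indeed, the algebra $\Phi/(K+\V(\Phi))$ is finitely presented in $\V$, and \eqref{verbal} and Lemma~\ref{second} show that $g_n$ vanishes in it exactly when $n\in\Omega$.

Let $\lambda,\mu,\nu$ be three quadruples of variables that record the action of $z_1,z_2,\bar z_1,\bar z_2$ on $y$, on $\bar y$ and on $a$, respectively. By \eqref{basis}, every $f\in\Phi_\tp$ can be written uniquely as
\[
f=\sum_{a\in\mathcal B}\bigl(G_a(\lambda,\mu,\nu)\,[y,[\bar y,a]]+\bar G_a(\lambda,\mu,\nu)\,[\bar y,[y,a]]\bigr)
\]
with polynomials $G_a,\bar G_a$. It belongs to $[\mathfrak z,\Phi_\tp]$ if and only if all these polynomials vanish on the subspace $\lambda+\mu+\nu=0$. Let $f\in\V(\Phi)\cap\Phi_\tp$, and fix $a\in\mathcal B$ and $\lambda,\mu\in\F^4$. Every homomorphism from $\Phi$ to an algebra of $\V$ annihilates $f$. The homomorphisms below send all letters of $\mathcal B$ other than $a$ to zero.

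\smallskip
\textbf{Case 1: $\V$ contains a Kac--Moody algebra as in the statement.}
Choose two adjacent simple roots $\alpha_1,\alpha_2$, with coroots $h_1,h_2$ and Chevalley generators $X_1^\pm,X_2^\pm$. Send the basis of $\mathfrak z$ to four elements of the Cartan subalgebra on which $\alpha_1$ takes the values $\lambda$ and $\alpha_2$ takes the values $\mu$. Send $y,\bar y,a$ to $X_1^+,X_2^+,[X_1^-,X_2^-]$. The image of $f$ is
\[
G_a(\lambda,\mu,-\lambda-\mu)\,\alpha_1(h_2)\,h_1-\bar G_a(\lambda,\mu,-\lambda-\mu)\,\alpha_2(h_1)\,h_2 .
\]
The numbers $\alpha_1(h_2),\alpha_2(h_1)$ are nonzero, and $h_1,h_2$ are linearly independent. So $G_a$ and $\bar G_a$ vanish at $(\lambda,\mu,-\lambda-\mu)$.

\smallskip
\textbf{Case 2: $\V$ contains $H_2$.}
Then $\V$ contains $\F[[p,q]]/\F$, because each coefficient of a value of a Lie polynomial depends on finitely many coefficients of its arguments. In this algebra the linear forms $\xi,\eta$ in $p,q$ commute, and
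\[
[\xi,e^\eta]=\{\xi,\eta\}e^\eta,\qquad[e^\xi,e^\eta]=\{\xi,\eta\}e^{\xi+\eta}.
\]
Send the basis of $\mathfrak z$ to four linear forms whose Poisson brackets with $p$ and with $q$ are given by $\lambda$ and $\mu$. For a nonzero linear form $\xi$ and $0\neq c\in\F$, put $\zeta=c\xi-p-q$, and send $y,\bar y,a$ to $e^p,e^q,e^\zeta$. The image of $f$ is $c\,e^{c\xi}$ multiplied by
\[
G_a(\lambda,\mu,\nu_c)\,\{q,\zeta\}\{p,\xi\}+\bar G_a(\lambda,\mu,\nu_c)\,\{p,\zeta\}\{q,\xi\},
\]
where $\nu_c$ consists of the Poisson brackets of the four chosen forms with $\zeta$. This expression is a polynomial in $c$ that vanishes for $c\neq0$, so it vanishes at $c=0$. There $\nu_0=-\lambda-\mu$, $\{q,\zeta\}=1$ and $\{p,\zeta\}=-1$. The choices $\xi=q$ and $\xi=p$ show that $G_a$ and $\bar G_a$ vanish at $(\lambda,\mu,-\lambda-\mu)$.

\smallskip
In both cases we obtain \eqref{verbal}.
\end{proof}

\section{The variety generated by $\mathfrak{sl}_2$}

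The remaining algebra behaves differently, because multiplication by the values of the Killing form can be expressed through brackets. This is the three-dimensional case of Razmyslov's method of obtaining traces from alternating expressions \cite{Razmyslov1994}.

\begin{prp}\label{sl2}
The word problem is solvable in the variety generated by $\mathfrak{sl}_2$.
\end{prp}

\begin{proof}
The free algebra $G$ of rank $m$ of this variety is the Lie algebra over $\F$ generated by generic elements $x_1,\ldots,x_m$ of $\mathfrak{sl}_2\otimes O$, where $O$ is the ring of polynomial functions on $\mathfrak{sl}_2^{\oplus m}$. Let $\kappa$ be the Killing form, extended $O$-linearly, and let $T\subset O$ be the unital subalgebra generated by the elements $\kappa(x_i,x_j)$.

By the first fundamental theorem for $SO_3$ \cite{Weyl1939}, the ring of invariants in $O$ is generated by $T$ and the elements $\kappa([x_i,x_j],x_l)$, whose squares lie in $T$. By Hilbert's finiteness theorem, the module of covariants $(\mathfrak{sl}_2\otimes O)^{SL_2}$ is finitely generated over the ring of invariants. Hence it is a noetherian $T$-module. It contains $G$.

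The form $\kappa([a,b],c)$ is a volume form on $\mathfrak{sl}_2$. Applying an operator $S$ to each of its three arguments in turn and summing multiplies it by $\tr S$. If $S$ is self-adjoint, this says that
\[
[Sa,b]+[a,Sb]+S[a,b]=(\tr S)\,[a,b].
\]
Take $S=\ad x_i\ad x_j+\ad x_j\ad x_i$, so that $\tr S=2\kappa(x_i,x_j)$. It follows that $[G,I]$ is a $T$-module for every ideal $I$ of $G$.

Let $I$ be generated by $r_1,\ldots,r_k$. Then
\[
I=\F r_1+\cdots+\F r_k+[G,I],
\]
and $[G,I]=Tf_1+\cdots+Tf_l$ for finitely many elements $f_j$, which we fix once and for all. Let $\widetilde T$ be a polynomial ring mapping onto $T$. Given $w\in G$, we compute by elimination the $\widetilde T$-linear relations between $w,r_1,\ldots,r_k,f_1,\ldots,f_l$; see \cite[Chapter~15]{Eisenbud1995}. This gives a presentation of the module generated by $w,r_1,\ldots,r_k$ modulo $[G,I]$. Normal forms with respect to a Gr\"obner basis of this presentation are $\F$-linear. Hence $w\in I$ if and only if the normal form of $w$ is an $\F$-linear combination of the normal forms of $r_1,\ldots,r_k$, and this can be checked.
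\end{proof}

By the algebras of Cartan type we mean the Lie algebras of polynomial vector fields $W_n$, $S_{n+1}$, $H_{2n}$ and $K_{2n+1}$, where $n\geq1$.

\begin{corollary}\label{classification}
Let $\mathfrak g$ be a Kac--Moody algebra with an indecomposable Cartan matrix (for example, a split simple finite-dimensional Lie algebra), an algebra of Cartan type, or the Virasoro algebra. The word problem is solvable in the variety generated by $\mathfrak g$ if and only if $\mathfrak g\cong\mathfrak{sl}_2$.
\end{corollary}

\begin{proof}
For $\mathfrak{sl}_2$ apply Proposition~\ref{sl2}. Every other indecomposable Cartan matrix is not diagonal, so Theorem~\ref{ranktwo} applies. The algebras $W_{n+1}$, $S_{n+1}$ and $H_{2n}$ contain $H_2$. The algebra $K_{2n+1}$ contains the Lie algebra $\F[p,q]$, formed by the contact Hamiltonians that depend on one pair of conjugate variables only, and $H_2$ is its quotient. So Theorem~\ref{ranktwo} applies to these algebras as well.

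The algebra $W_1$ is covered by Theorem~\ref{main}. The same theorem covers the Virasoro algebra, since it contains $W_1$ and its quotient $\F[s^{\pm1}]\partial$ by the center belongs to $\W$.
\end{proof}

\end{document}
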